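\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amscd,fullpage}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\newcommand{\on}{\operatorname}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\KK}{\mathbb K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sS}{\mathsf S}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cl}{\on{Cl}}
\newcommand{\Cyc}{\on{Cyc}}
\newcommand{\Map}{\on{Map}}
\newcommand{\Sp}{\on{Sp}}
\newcommand{\Th}{\on{Th}}
\newcommand{\Sing}{\on{Sing}}
\newcommand{\colim}{\operatorname*{colim}}
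\newcommand{\KD}{K_{\mathrm{Dev}}}
\newcommand{\KT}{K_{\mathrm{Tate}}}
\newcommand{\KOT}{KO_{\mathrm{Tate}}}
\newcommand{\MUP}{\mathrm{MUP}}
\newcommand{\MString}{\mathrm{MString}}
\newcommand{\MSpin}{\mathrm{MSpin}}
\newcommand{\BO}{\mathbf{BO}}

\title{Ultra-commutative Tate $K$-theory and the Witten genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We refine Devoto's equivariant Tate $K$-theory and its real analogue to
ultra-commutative global ring spectra for finite groups. The resulting
power operations are Ganter's stringy power operations. We lift her
$H_\infty$ Witten genus to a morphism of ultra-commutative ring spectra
out of periodic complex bordism. We then construct an ultra-commutative
Witten genus from global string bordism to real Tate $K$-theory, and we
show that there is none for spin bordism.
\end{abstract}
\maketitle
\tableofcontents

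\section{Introduction}

The formula of Dijkgraaf, Moore, Verlinde and Verlinde \cite{DMVV}
computes the elliptic genera of all symmetric powers of a manifold from
the elliptic genus of the manifold. It rests on a simple picture,
developed by Tamanoi \cite{Ta}: a loop in the $n$th symmetric power is
a collection of loops of total length $n$. In \cite{G1}, Ganter turned
this picture into power operations $P_n^{\mathrm{string}}$ on Devoto's
equivariant Tate $K$-theory \cite{De}. Her main theorem
\cite[Theorem 5.13]{G1} says that an equivariant Witten genus, defined
on complex bordism, commutes with these operations. In other words, it
is an $H_\infty$-map. A formula of DMVV type follows.

These are statements about cohomology groups. On the level of spectra,
equivariant power operations come from \emph{ultra-commutative} ring
spectra in the sense of Schwede \cite{Sch}. Such an object $R$ has an
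underlying $G$-spectrum $R_G$ for every finite group $G$, together with
coherent inflations, products and norms. A morphism $\phi\colon R\to R'$
comes with homotopies filling the squares
$$
\begin{CD}
N_H^GR_H @>{N_H^G\phi_H}>> N_H^GR'_H\\
@VVV @VVV\\
R_G @>>{\phi_G}> R'_G
\end{CD}
$$
and with all higher compatibilities between them.

Several authors have worked towards such a structure in elliptic
cohomology. Ganter extended her operations to orbifolds \cite{G2}. Huan
defined power operations in the closely related quasi-elliptic
cohomology \cite{H1}, and records in \cite{H3} Ganter's suggestion that
this theory might be ultra-commutative. The orthogonal $G$-spectra that
Huan constructs do not, however, come from a global spectrum \cite{H2}.
Davies and Linskens \cite{DL} refined real and complex Tate $K$-theory
to global $E_\infty$-rings, a structure which does not include norms.
Balderrama, Davies and Linskens \cite{BDL} state the conjecture that
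equivariant $\mathrm{TMF}$ is ultra-commutative and announce its
rational case. As for the genus, Ando, Hopkins and Rezk \cite{AHR}
lifted it to an $E_\infty$-map $\MString\to\mathrm{tmf}$ when no group
acts.

We prove the following. Throughout, ``ultra-commutative'' refers to the
family of all finite groups.

\begin{Thm}\label{main}
\leavevmode
\begin{enumerate}
\item[(a)] There are ultra-commutative ring spectra
$\KD\to\KT\leftarrow\KOT$ refining $K[\![q]\!]$, $K(\!(q)\!)$ and
$KO(\!(q)\!)$. On finite $G$-complexes, $\KD$ represents Devoto's
theory, and its power operations are the $P_n^{\mathrm{string}}$.
\item[(b)] Ganter's equivariant Witten genus lifts to a morphism of
ultra-commutative ring spectra $\MUP\to\KD$.
\item[(c)] There is a morphism of ultra-commutative ring spectra
$\MString\to\KOT$ which refines the Witten genus of string manifolds.
\item[(d)] For $G=(\ZZ/2)^3$ there is no map of ring $G$-spectra from
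$\MSpin_G$ to $\KOT$ or to $\KT$, even up to homotopy.
\end{enumerate}
\end{Thm}

Parts (a) and (b) contain the $H_\infty$ theorems of \cite{G1}. Part (c)
needs no complex structure. Part (d) shows that string bordism is the
first stage of the Whitehead tower for which (c) holds, although the
non-equivariant Witten genus is defined on $\MSpin$.

\subsection{Plan}
Section \ref{loops} describes loops in a finite groupoid and their
behaviour under coverings. In Section \ref{power}, we represent Tate
$K$-theory by cycles on which the norm is a tensor product over
strings, and we prove (a). The passage from cycles to spectra is formal
and is carried out in the appendix. Section \ref{thom} realizes Ganter's
Thom classes by cycles that are multiplicative up to canonical
isomorphism, which gives (b).

In Section \ref{string}, we prove (c) and (d). The Thom cycles now
depend on a choice of spinors on twisted loop spaces. The main point is
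that these choices form a contractible space whenever the base is
$4$-connected, so that they can be made compatibly with all norms at
once.

We borrow several ideas. The product over strings comes from
\cite{DMVV,G1}; a formula of the same shape describes geometric fixed
points of norms in \cite{BDL}. Operator models for multiplicative
$K$-theory are due to Joachim \cite{Jo}, and loop reflection enters
quasi-elliptic cohomology in \cite{HY}. Spinors on loop space go back to
Witten \cite{Wi}; see \cite{ST,Lud}. We treat them using skew-adjoint
Fredholm operators \cite{ASi}, spectral cuts \cite{CM}, and the
description of spin structures as Morita equivalences, for which see
\cite{ST,Ar}.

We do not lift these results to $\mathrm{TMF}$, and we make no claim
about modularity in the twisted sectors. Nor do we compare our
$E_\infty$-structures with those of \cite{DL}.

\subsection{Notation index}
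\begin{center}
\begin{tabular}{ll}
$\cG_\gamma$, $\CC_\gamma$ & automorphisms and scalars of a loop $\gamma$, Section \ref{orbloops}\\
$A^\gamma$, $V^\gamma$ & flat sections along $\gamma$\\
$F_\gamma(V)$ & Fock space, Section \ref{fourier}\\
$\Cl(V)$, $\mathsf c(v)$ & Clifford algebra and multiplication, $\mathsf c(v)^2=|v|^2$\\
$\sS(W)$ & exterior algebra of a complex space $W$, a graded $\Cl(W)$-module\\
$C_0(A)$ & functions on $A$ vanishing at the base point\\
$\cT$, $R^\natural$, $hR$ & see Section \ref{ucom}\\
$\Cyc$, $\EE$, $\EE^F$ & cycles and their classifying spaces, Section \ref{cycles}
\end{tabular}
\end{center}
All tensor products of graded objects follow the Koszul sign rule.

\section{Loops and Fourier expansion}\label{loops}

\subsection{Orbifold loops}\label{orbloops}
A \emph{circle} is a closed connected Riemannian $1$-manifold of length
one.

\begin{Def}
A \emph{loop} in a finite groupoid $X$ is a circle $C$ with a functor
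$\gamma$ from its fundamental groupoid to $X$. An isomorphism of loops
is an isometry of the circles together with a natural isomorphism of
the functors. In the \emph{complex convention}, circles are oriented and
isometries preserve the orientation. In the \emph{real convention},
they are unoriented.
\end{Def}

There are finitely many isomorphism classes of loops in $X$, and the
automorphism group $\cG_\gamma$ is a compact Lie group. Let $\partial$
be one of the two unit vector fields on $C$. Parallel transport lifts
its flow to a one-parameter subgroup $r_t$ of $\cG_\gamma$, whose image
is the identity component. Put
$$\CC_\gamma=\RR\oplus\RR\partial,\qquad\partial^2=-1 .$$
An orientation identifies this field with $\CC$, and reflections act on
it by conjugation. A semilinear representation of $\cG_\gamma$ has
\emph{energy} $a$ if $r_t$ acts as $\exp(2\pi at\,\partial)$. This does
not depend on the sign of $\partial$. Since $r_1$ is the monodromy,
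all energies lie in $\frac1l\ZZ$, where $l$ is the order of the monodromy.

\begin{Exa}\label{BG}
Let $X=BG$. In the complex convention, loops correspond to conjugacy
classes $[g]$, and
$\cG_\gamma=(C_g\times\RR)/\langle(g^{-1},1)\rangle$, with $C_g$ the
centralizer. A representation of energy $a$ is a $C_g$-representation on
which $g$ acts by $e^{2\pi ia}$. In the real convention, the constant
loop has $\cG_\gamma=G\times O(2)$, and its representations of energy
$a\in\ZZ$ correspond to real representations of $G$.
\end{Exa}

An $X$-space $A$ is a functor from $X$ to spaces. It gives a flat bundle
over $C$, and we write $A^\gamma$ for the space of flat sections. In
Example \ref{BG} this is $A^g$. The rotations $r_t$ act trivially on it.

\subsection{Fourier decomposition}\label{fourier}
Let $V$ be a representation of $X$, by which we mean a functor to
finite-dimensional Euclidean spaces. Let $\Gamma_\gamma V$ be the space
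of $L^2$-sections along $\gamma$, and let $d$ be the generator of $r_t$
on it. The kernel of $d$ is $V^\gamma$. Define $J$ to be zero on
$V^\gamma$ and $d/|d|$ on $(V^\gamma)^\perp$. Letting $\partial$ act as
$J$ makes $(V^\gamma)^\perp$ a Hilbert space over $\CC_\gamma$ with
strictly positive energies.

\begin{Def}
The \emph{Fock space} $F_\gamma(V)$ is the completed exterior algebra of
$(V^\gamma)^\perp$ over $\CC_\gamma$, graded by parity.
\end{Def}

It takes direct sums to tensor products, and it is finite-dimensional in
each energy. Recording energy $a$ by $q^a$, Fourier expansion gives
\begin{equation}\label{fock}
[F_\gamma(V)]=\prod_{a>0}\Lambda_{-q^a}\big((V_\CC)_{e^{2\pi ia}}\big),
\end{equation}
where the subscript denotes an eigenspace of the monodromy. This series
has constant term $1$, so it is invertible.

\subsection{Loops in coverings}
A \emph{covering} $f\colon Z\to Y$ is a functor with finite fibres and
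unique lifting of arrows. Every faithful functor of finite groupoids is
equivalent to one. We write $f_*$, $f_\wedge$, $f_\vee$ and $f_\times$
for direct sum, smash product, wedge and product over the fibres.

If $\gamma$ is a loop in $Y$, then $f$ pulls back to a finite cover of
its circle. Let $k_i$ be the degrees of the components. Rescaled to
length one, the components are loops $\gamma_i$ in $Z$, which we call
the \emph{strings} of $\gamma$. We have $\CC_{\gamma_i}=\CC_\gamma$, and
the rotation $r_t$ of $\gamma$ induces $r_{t/k_i}$ on $\gamma_i$.

\begin{Lem}\label{strings}
There are natural isomorphisms
$$(f_\wedge A)^\gamma\cong\bigwedge_iA^{\gamma_i},\qquad
\Gamma_\gamma(f_*V)\cong\bigoplus_i\Gamma_{\gamma_i}V,\qquad
F_\gamma(f_*V)\cong\bigotimes_iF_{\gamma_i}(V).$$
The second is an isometry, commutes with $J$, and sends the section with
components $s_i$ to $(\sqrt{k_i}\,s_i)$. All three are compatible with
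composition and base change of coverings.
\end{Lem}

\begin{proof}
A section of the direct image is a section on the cover. Rescaling the
$i$th component divides squared $L^2$-norms by $k_i$ and multiplies $d$
by $k_i$, so it does not change $J$. The strings of a composite are the
strings of the strings, and their degrees multiply.
\end{proof}

\section{Power operations}\label{power}

\subsection{Ultra-commutative ring spectra}\label{ucom}
Let $\mathfrak S$ be the $(2,1)$-category whose objects are finite
groupoids and whose morphisms are the spans
$$\varphi=(X\xleftarrow{\ u\ }Z\xrightarrow{\ f\ }Y),\qquad f\text{ a covering}.$$
Genuine equivariant spectra form a functor $X\mapsto\Sp(X)$ from
$\mathfrak S$ to $\infty$-categories, on which $\varphi$ acts by
restriction along $u$ followed by the norm along $f$. We use the theorem
of Lenz, Linskens and P\"utzst\"uck \cite[Theorems B and E]{LLP}; see
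also \cite[\S2]{BDL}. It identifies ultra-commutative ring spectra with
those sections $X\mapsto R_X$ of the associated cocartesian fibration
for which $f^*R_Y\to R_Z$ is an equivalence for every covering $f$. The
section of a commutative orthogonal ring spectrum consists of its
underlying equivariant spectra, with structure maps induced by the
multiplication.

We describe such sections by the cohomology theories they represent.
Let $\cC(X)$ be the category of pairs $c=(V,A)$, where $V$ is a
representation of $X$ and $A$ is a pointed $X$-space that is
equivariantly homeomorphic to the realization of a finite simplicial
set. A morphism $(W,A')\to(V,A)$ consists of an isometric embedding
$e\colon V\to W$ and a pointed map
$\alpha\colon A'\to S^{W\ominus V}\wedge A$, both equivariant. The pair
$(V,A)$ stands for the free orthogonal spectrum $\Sigma^{-V}A$. A span
acts by $\varphi c=(f_*u^*V,f_\wedge u^*A)$, compatibly with its action
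on spectra.

Let $\cT$ be the $(2,1)$-category of pairs $(X,c)$, in which a morphism
$(X,c)\to(Y,c')$ is a span $\varphi$ together with a morphism
$c'\to\varphi c$. We often omit $X$. An ultra-commutative ring spectrum
$R$ gives a functor from $\cT$ to spaces,
$$hR(X,V,A)=\Map(\Sigma^{-V}A,R_X).$$
A commutative orthogonal ring spectrum $R$ also gives a functor
$R^\natural$, whose value is the \emph{set} of equivariant pointed maps
$A\to R(V)$. There is a natural map $R^\natural\to hR$.

Consider the following conditions on a functor $E$ from $\cT$ to spaces.
\begin{enumerate}
\item[(E1)] $E$ inverts equivariant homotopy equivalences in $A$ and the
stabilizations $$(V\oplus W,S^W\wedge A)\to(V,A).$$
\item[(E2)] $E(V,-)$ sends the point to a contractible space and
homotopy pushouts to pullbacks.
\item[(E3)] For a covering $f\colon Z\to Y$, the map
$E(Y,V,f_\vee A)\to E(Z,f^*V,A)$ is an equivalence.
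\end{enumerate}
Let $\rho$ be the regular representation on each component of $X$, and
put
$$QE(V,A)=\colim_m\ \colim_{[n]\in\Delta^{\mathrm{op}}}
E(V\oplus m\rho,\ S^{m\rho}\wedge A\wedge\Delta^n_+).$$
A map of functors is a \emph{stable equivalence} if it induces
equivalences on all these spaces.

\begin{Prop}\label{machine}
\leavevmode
\begin{enumerate}
\item[(a)] The functor $h$ identifies ultra-commutative ring spectra
with the functors that satisfy {\rm(E1)--(E3)}.
\item[(b)] If $E$ satisfies {\rm(E1)}, then $\Map(-,E)$ inverts stable
equivalences.
\item[(c)] For a commutative orthogonal ring spectrum $R$, the map
$R^\natural\to hR$ is a stable equivalence.
\end{enumerate}
\end{Prop}

The proof is in the appendix. In particular, a diagram
$R^\natural\leftarrow E\to hR'$ whose left arrow is a stable equivalence
determines a morphism $R\to R'$.

\subsection{Cycles}\label{cycles}
We recall the operator $K$-theory that we need. Let $\cG$ be a compact
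Lie group and $\mathfrak A$ a separable graded real or complex
$\cG$-$C^*$-algebra. Let $\cH$ be a graded Hilbert space containing each
irreducible representation infinitely often in both degrees. Write $\KK$
for compact operators, and grade $C_0(\RR)$ by even and odd functions.
\begin{enumerate}
\item[(K1)] Functional calculus identifies odd self-adjoint regular
operators with compact resolvent on a Hilbert module $M$ with
nondegenerate graded $*$-homomorphisms $C_0(\RR)\to\KK(M)$. For two such
operators, $D\otimes1+1\otimes D'$ is again one and represents the
exterior product \cite{BJ,Tr,HG}.
\item[(K2)] Every countably generated graded equivariant Hilbert
$\mathfrak A$-module embeds isometrically and equivariantly in
$\mathfrak A\otimes\cH$ \cite{K1}.
\item[(K3)] The homotopy classes of equivariant graded $*$-homomorphisms
$C_0(\RR)\to\mathfrak A\otimes\KK(\cH)$ form the group
$K_0^{\cG}(\mathfrak A)$. See \cite{Tr,HG,BJS}; the equivariant case
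reduces to the non-equivariant one by the Green--Julg theorem.
\item[(K4)] For a real representation $W$, multiplication by the Bott
cycle $(C_0(S^W)\otimes\Cl(W),\mathsf c(w))$ is an isomorphism
$K_0^{\cG}(\mathfrak A)\to
K_0^{\cG}(\mathfrak A\otimes C_0(S^W)\otimes\Cl(W))$ \cite[\S5]{K2}.
\end{enumerate}

\begin{Def}
A \emph{cycle} on $(X,V,A)$ assigns to each loop $\gamma$ in $X$ a
countably generated graded Hilbert module $M_\gamma$ over
$$\mathfrak A_\gamma=C_0(A^\gamma)\otimes\Cl(V^\gamma)\otimes\CC_\gamma$$
and an odd self-adjoint regular operator $D_\gamma$ on it. These data
are functorial in isomorphisms of loops, and $\cG_\gamma$ acts strongly
continuously. Since $r_t$ acts trivially on $\mathfrak A_\gamma$, the
module splits into summands $M_{\gamma,a}$ of energy $a$. We require
that $M_{\gamma,a}=0$ for $a\ll0$, and that $D_\gamma$ has compact
resolvent on each $M_{\gamma,a}$.
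\end{Def}

Cycles and their even unitary isomorphisms form a groupoid
$\Cyc(X,V,A)$. The definition makes sense for any compact metrizable
$A$. We use three versions: the real convention, the complex convention,
and the complex convention with all energies non-negative. The following
applies to all three.

Take a morphism $(X,V,A)\to(Y,W,A')$ in $\cT$, given by $\varphi$, $e$
and $\alpha$. Put $W'=W\ominus f_*u^*V$. For a loop $\gamma$ in $Y$ with
strings $\gamma_i$, we define
\begin{equation}\label{norm}
\begin{aligned}
M'_\gamma&=\alpha^*\Big(C_0(S^{W'^\gamma})\otimes\Cl(W'^\gamma)\otimes
\bigotimes_iM_{u\gamma_i}\Big),\\
D'_\gamma&=\alpha^*\Big(\mathsf c(w)+\sum_i\sqrt{k_i}\,D_{u\gamma_i}\Big).
\end{aligned}
\end{equation}
The product over $i$ is taken over $\CC_\gamma$. By Lemma \ref{strings},
$M'_\gamma$ is a module over the right algebra. An isomorphism of loops
induces a bijection of the strings and isomorphisms between them, and so
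acts on $M'$. Energies $a_i$ on the strings contribute the total energy
$\sum a_i/k_i$. These totals are bounded below, and each arises in
finitely many ways. So $(M',D')$ is a cycle by (K1).

There is a variant $\Cyc^F$ with the same groupoids, in which we insert
the further tensor factor $F_\gamma(W')$ in \eqref{norm}.

\begin{Lem}\label{functor}
$\Cyc$ and $\Cyc^F$ are functors from $\cT$ to the $(2,1)$-category of
groupoids. Tensoring with $F_\gamma(V)$ is a natural transformation
$\Cyc\to\Cyc^F$.
\end{Lem}

\begin{proof}
For a composite of two morphisms, the strings are the strings of the
strings, and the complements $W'$ add up. So both ways of evaluating
\eqref{norm} give tensor products of the same factors. The coefficients
of the operators $D$ agree because degrees multiply. The Clifford
operators agree because the isometry of Lemma \ref{strings} turns
$\mathsf c(w)$ on $(f_*W')^\gamma$ into
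$\sum\sqrt{k_i}\,\mathsf c(w_i)$.

The comparison isomorphism is therefore composed of reorderings of
tensor factors, the canonical isomorphisms for iterated pullbacks, and
the isomorphisms expressing that $\Cl$ and $F_\gamma$ are symmetric
monoidal functors. The coherence conditions follow from Mac Lane's
coherence theorem. The last claim follows from
$F_\gamma(W)\cong F_\gamma(W')\otimes\bigotimes_iF_{u\gamma_i}(V)$.
\end{proof}

We pass to classifying spaces and set
$$\EE(V,A)=\big|[n]\mapsto\Cyc(V,A\wedge\Delta^n_+)\big| .$$
This is a functor on $\cT$, by means of the diagonals
$\Delta^n\to f_\times\Delta^n$. Define $\EE^F$ in the same way.

\begin{Prop}\label{homotopy}
The functors $\EE$ and $\EE^F$ satisfy {\rm(E1)--(E3)}, and
$\EE\to\EE^F$ is an equivalence. We have
\begin{equation}\label{groups}
\pi_0\EE(X,V,A)=\prod_{[\gamma]}\Big\{\sum_ax_aq^a\ \Big|\
x_a\in K_0^{\cG_\gamma}(\mathfrak A_\gamma)_a\Big\}.
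\end{equation}
Here the subscript $a$ denotes the summand of energy $a$, and the series
are bounded below. In the third version they have $a\geq0$.
\end{Prop}

\begin{proof}
Fix $V$ and representatives $\gamma$ for the loops. Let $\cH_\gamma$ be
the tensor product of $\CC_\gamma$ with a real Hilbert space $\cH$ as
above. Let $\mathbf K_{\gamma,a}$ be the space of graded
$*$-homomorphisms
$C_0(\RR)\to\Cl(V^\gamma)\otimes\KK(\cH_{\gamma,a})$, pointed by zero. We
claim that, naturally in $A$,
\begin{equation}\label{rep}
\EE(V,A)\simeq\colim_N\prod_{[\gamma]}\prod_{a\geq-N}
\on{map}_*^{\cG_\gamma}(A^\gamma,\mathbf K_{\gamma,a}),
\end{equation}
with $N=0$ in the third version.

Let $\Cyc'_n$ be the groupoid of cycles on $(V,A\wedge\Delta^n_+)$
equipped with embeddings of the $M_\gamma$ as in (K2). By (K1), it is
equivalent to the set of singular $n$-simplices of the right side of
\eqref{rep}. Indeed, a homomorphism determines its module as the closure
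of its range.

It remains to see that forgetting the embeddings is an equivalence on
realizations. A simplicial space is a colimit of simplices, and colimits
are stable under pullback. So it suffices to fix a cycle $x$ on
$(V,A\wedge\Delta^n_+)$ and to contract the simplicial set of pairs
$(\theta,\iota)$, where $\theta\colon[k]\to[n]$ and $\iota$ is an
embedding of $\theta^*x$. By (K2) there is an embedding $\iota_0$ of $x$.
Choose equivariant isometries $s_1,s_2$ of $\cH$ with orthogonal ranges,
each joined to the identity by a strongly continuous path of equivariant
isometries. Deform $\iota$ to $s_1\iota$, then along
$$\cos t\cdot s_1\iota+\sin t\cdot s_2\theta^*\iota_0$$
to $s_2\theta^*\iota_0$, and finally to $\theta^*\iota_0$. A $k$-simplex
of $\Delta^1$ supplies the parameter of this path as a function on
$\Delta^k$. We obtain a simplicial homotopy from the identity to a map
that factors through $\Delta^n$. This proves \eqref{rep}.

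Since $A\mapsto A^\gamma$ preserves homotopies and homotopy pushouts,
\eqref{rep} gives homotopy invariance and (E2). By (K3) it also gives
\eqref{groups}. Direct sum makes $\EE(V,A)$ a grouplike $H$-space with
$\pi_k\EE(V,A)=\pi_0\EE(V,S^k\wedge A)$. On these groups, stabilization
is multiplication by a Bott class of energy zero. It is bijective by
(K4), which proves (E1).

The space $(f_\vee A)^\gamma$ is the wedge of the $A^{\tilde\gamma}$ over
the lifts $\tilde\gamma$ of $\gamma$ to $Z$. A Hilbert module over it
splits accordingly. So (E3) already holds for the groupoids of cycles.
Finally, $\EE\to\EE^F$ acts on homotopy groups as multiplication by the
invertible series $[F_\gamma(V)]$.
\end{proof}

\subsection{Stringy power operations}
By Proposition \ref{machine}, the three versions of $\EE$ are
ultra-commutative ring spectra. We call them $\KOT$, $\KT$ and $\KD$.
Forgetting structure gives morphisms $\KD\to\KT\leftarrow\KOT$.

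\begin{Thm}\label{thmA}
For a finite $G$-complex $A$, the ring $(\KD)^0_G(A)$ is the subring of
$$\bigoplus_{[g]}K_{C_g}(A^g)[\![q^{1/|g|}]\!]$$
in which $g$ acts on the coefficient of $q^a$ by $e^{2\pi ia}$. For
$\KT$ one takes Laurent series. For trivial $G$, we have
$\KOT^0(A)=KO(A)(\!(q)\!)$. The power operations of $\KD$ are the
$P_n^{\mathrm{string}}$ of \cite[Definition 5.10]{G1}.
\end{Thm}

\begin{proof}
The groups are given by \eqref{groups} and Example \ref{BG}. The product
is \eqref{norm} for a fold map, so it is the tensor product.

The $n$th power operation is induced by the span
$$BG\longleftarrow B\big(G\times(G\wr\Sigma_{n-1})\big)\longrightarrow
B(G\wr\Sigma_n).$$
Represent a class $x$ by graded vector bundles with $D=0$. The strings
of the loop with monodromy $(\underline g,\sigma)$ correspond to the
cycles of $\sigma$. A $k$-cycle $(i_1,\dots,i_k)$ gives a string of
degree $k$ with monodromy $g_{i_k}\cdots g_{i_1}$. By \eqref{norm}, the
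$(\underline g,\sigma)$-component of $P_n(x)$ is
$$\bigotimes_{(i_1,\dots,i_k)}x_{[g_{i_k}\cdots g_{i_1}]}(q^{1/k}).$$
Cyclically shifting a $k$-cycle rotates its string by $1/k$, and so acts
on the part of energy $a$ by $e^{2\pi ia/k}$. Each factor is therefore
the class ${}_k(x)$ of \cite[Definition 5.9]{G1}. Strings of equal degree
are permuted with Koszul signs, which is Atiyah's power operation
\cite{At}. This is the definition of $P_n^{\mathrm{string}}(x)$.
\end{proof}

\section{Thom classes}\label{thom}

In this section we use the complex convention and non-negative energies.
Write $V_\CC=V\oplus iV$. Let $T(V)$ be the Thom space of the
tautological bundle over the Grassmannian of all complex subspaces
$U\subset V_\CC\oplus V_\CC$. Periodic complex bordism is the commutative
orthogonal ring spectrum $\MUP(V)=\Omega^{iV}T(V)$ \cite[\S6.1]{Sch}. Its
product is given by direct sum. Its unit $S^{V_\CC}\to T(V)$ is the
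inclusion of the fibre over $V_\CC\oplus0$.

\begin{Thm}\label{thmB}
There is a morphism of ultra-commutative ring spectra $\MUP\to\KD$ which
sends the Thom class of a complex $G$-vector bundle $U$ over a finite
complex to the class with components
\begin{equation}\label{ganter}
u^{\mathrm{Td}}_{C_g}(U^g)\cdot\prod_{a>0}
\Lambda_{-q^a}\big((U\otimes_\RR\CC)_{e^{2\pi ia}}\big).
\end{equation}
\end{Thm}

Here $u^{\mathrm{Td}}$ is the Thom class of complex $K$-theory, so that
\eqref{ganter} is the class of \cite[Definition 5.12]{G1}.

\begin{proof}
For $c=(V,A)$, put $c^+=(V_\CC,A\wedge S^{iV})$. Complexifying the
embeddings makes $c\mapsto c^+$ a functor that commutes with spans. The
stabilizations $c^+\to c$ are natural. Hence
$\EE^F(c)\to\EE^F(c^+)$ is an equivalence of functors on $\cT$.

We define a cycle $\tau_V$ on $(V_\CC,T(V))$. A point of $T(V)^\gamma$
other than the base point is a flat subbundle $U$ with a vector
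$v\in U^\gamma$. Over this point we put
$$\sS(U^\gamma)\otimes\sS(V_\CC^\gamma)^*\otimes F_\gamma(U),\qquad
D=\mathsf c(v)\otimes1\otimes1 .$$
The second factor supplies the right action of $\Cl(V_\CC^\gamma)$, and
the third is the Fock space of the real representation underlying $U$.
The module consists of the sections vanishing at infinity. Each energy
has finite rank and $D^2=|v|^2$, so the resolvent is compact in each
energy.

The functors $\sS$ and $F_\gamma$ are symmetric monoidal. So
$\tau_{V\oplus W}$ restricts along the multiplication of $T$ to
$\tau_V\otimes\tau_W$. More generally, Lemma \ref{strings} identifies the
restriction of $\tau_{f_*V}$ to $f_\wedge T(V)$ with the norm
\eqref{norm} of $\tau_V$; the operators agree because
$\mathsf c(v)=\sum\sqrt{k_i}\,\mathsf c(v_i)$. Along the unit, the
monoidal isomorphism
$$\sS(V_\CC^\gamma)\otimes\sS(V_\CC^\gamma)^*\cong\Cl(V_\CC^\gamma)\otimes\CC$$
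identifies $\tau_V$ with the Bott cycle times $F_\gamma(V_\CC)$. This is
the stabilization of $\Cyc^F$. The cycles $\tau_V$ also commute with
restriction. These identifications are coherent for the same reason as
in Lemma \ref{functor}.

An element of $\MUP^\natural(c)$ is a map $A\wedge S^{iV}\to T(V)$.
Pulling back $\tau_V$ therefore gives natural transformations
$$\MUP^\natural(c)\longrightarrow\EE^F(c^+)
\xleftarrow{\ \simeq\ }\EE^F(c)\xleftarrow{\ \simeq\ }\EE(c),$$
and Proposition \ref{machine} yields the morphism.

Embed a complex bundle $U$ in a trivial bundle with fibre $V_\CC$. Its
Thom class is represented by the map $S^{V_\CC}\wedge\Th U\to T(V)$ that
classifies $V_\CC\oplus U$. The pullback of $\tau_V$ is the
$\Cyc^F$-stabilization of the cycle
$(\sS(U^\gamma)\otimes F_\gamma(U),\mathsf c(v))$ on $(0,\Th U)$. On
objects $(0,A)$, the map $\EE\to\EE^F$ is the identity. Now
\eqref{fock} gives \eqref{ganter}.
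\end{proof}

\section{Spinors on loop spaces and the string orientation}\label{string}

We now use the real convention.

\subsection{String bordism}
Let $\BO(V)$ be the Grassmannian of subspaces $U\subset V\oplus V$ of
dimension $\dim V$. Direct sum makes $\BO$ a commutative monoid in
orthogonal spaces, with unit $V\oplus0$ \cite[\S2.4]{Sch}. Let
$B\to\BO$ be a morphism of such monoids. The Thom spaces $MB(V)$ of $U$
over $B(V)$ form a commutative orthogonal ring spectrum. We call $B$
\emph{$4$-connected} if the space $B(V)$ is $4$-connected whenever
$\dim V$ is large enough. This puts no condition on fixed points.

\begin{Exa}\label{MString}
Non-equivariantly, commutative monoids in orthogonal spaces model
$E_\infty$-spaces \cite{Li}. Choose a morphism $\BO\to P$ modelling the
Postnikov section $BO\to\tau_{\leq4}BO$, with
$P(V)\simeq\tau_{\leq4}BO$ for $V\neq0$. Let $\mathbf L(V,\RR^\infty)$
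be the contractible space of linear isometric embeddings, and let $B(V)$
be the homotopy fibre of
$$\BO(V)\longrightarrow\on{map}\big(\mathbf L(V,\RR^\infty),P(V)\big).$$
Then $B$ is a commutative monoid, and $B(V)$ is $4$-connected for
$\dim V\geq5$. If $G$ acts faithfully on $V\neq0$, a point of $B(V)^G$
is a subrepresentation $U$ with a string structure on $U-V$ over $BG$.
We write $\MString$ for $MB$. Using $\tau_{\leq2}$ instead gives
$\MSpin$.
\end{Exa}

Fix a $4$-connected $B$. Let $\cN(X,V)$ be the category of pointed
$X$-simplicial sets $K$ with finite, $4$-connected values, equipped with
a pointed $X$-map $|K|\to B(V)$. We write $\Th K$ for the Thom space of
$U$ over $|K|$.

\begin{Lem}\label{filtered}
If the values of $B(V)$ are $4$-connected, then $\cN(X,V)$ is filtered,
and for $(V,A)$ in $\cC(X)$ we have
$$\colim_{K\in\cN(X,V)}\on{Hom}_X(A,\Th K)=\on{Hom}_X(A,\Th\Sing B(V)).$$
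\end{Lem}

\begin{proof}
We may assume $X=BG$. The category of all finite pointed $G$-simplicial
sets over $\Sing B(V)$ has finite colimits, so it is filtered. The
subcomplexes are cofinal in it, and $A$ is compact. So the formula holds
for this larger category, and it suffices to map each of its objects to
a $4$-connected one.

Suppose that $K$ is $(j-1)$-connected with $0\leq j\leq4$. Then $\pi_jK$
is finite for $j=0$ and finitely generated otherwise. Represent
generators by maps from subdivided spheres, and attach free $G$-orbits
of cones along them. The map to the $4$-connected Kan complex
$\Sing B(V)$ extends over the cones. The result is finite and
$j$-connected.
\end{proof}

\subsection{Spinor structures}
Let $K\in\cN(X,V)$, and let $\gamma$ be a loop in $X$. The \emph{twisted
loop space} $L=L_\gamma K$ is the space of all continuous sections of
the flat bundle with fibre $|K|$ along $\gamma$. It is a pointed
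$\cG_\gamma$-space containing $|K|^\gamma$.

A point $\ell\in L$ determines a subbundle of $V\oplus V$ over the
circle. Let $p_\ell$ be the corresponding projection of
$\Gamma_\gamma(V\oplus V)$. It depends norm-continuously on $\ell$.
Consider the Toeplitz operator
$$T_\ell=p_\ell Jp_\ell$$
on the range of $p_\ell$. It is skew-adjoint. The commutator of $J$ with
a trigonometric polynomial has finite rank, so $[J,p_\ell]$ is compact by
uniform approximation. Hence $T_\ell^2+1$ is compact.

For $0<\eps<1$, let $L_\eps$ be the open set where $\eps$ is not in the
spectrum of $|T_\ell|$. These sets are invariant and cover $L$. The
spectral subspaces of $|T_\ell|$ for $[0,\eps)$ form an equivariant
vector bundle $U_\eps$ of finite rank over $L_\eps$. For $\eps<\delta$,
letting $\partial$ act as $T/|T|$ makes $U_\delta\ominus U_\eps$ a bundle
over $\CC_\gamma$. If $\ell$ is flat, then $p_\ell$ commutes with $J$, so
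\begin{equation}\label{flat}
U_\eps=U^\gamma\quad\text{over }|K|^\gamma,\text{ for all }\eps.
\end{equation}
In particular, $U_\eps=V^\gamma$ at the base point.

\begin{Def}
A \emph{spinor structure} on $L$ consists of bundles $M_\eps$ over
$L_\eps$ of graded Morita equivalences (imprimitivity bimodules) between
$\Cl(U_\eps)\otimes\CC_\gamma$ and $\Cl(V^\gamma)\otimes\CC_\gamma$,
together with unitary isomorphisms
$$M_\delta\cong\sS(U_\delta\ominus U_\eps)\otimes M_\eps
\qquad(\eps<\delta)$$
over $L_\eps\cap L_\delta$ that are compatible on triple overlaps. It is
\emph{based} if it is identified at the base point with the standard
structure $M_\eps=\Cl(V^\gamma)\otimes\CC_\gamma$.
\end{Def}

The same definition applies to $L\times\Delta^n$, based along
$*\times\Delta^n$. Let $\cZ_n(K)$ be the groupoid of families of based
spinor structures on the spaces $L_\gamma K\times\Delta^n$ that are
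continuously functorial in isomorphisms of loops. It is equivalent to
the product over $[\gamma]$ of the groupoids of $\cG_\gamma$-equivariant
based structures.

\begin{Prop}\label{contractible}
The realization of $\cZ_\bullet(K)$ is contractible.
\end{Prop}

\begin{proof}
We treat one loop $\gamma$ and write $\cG=\cG_\gamma$. The space $L$ is
metrizable. It is locally contractible, because $|K|$ is an equivariant
Euclidean neighbourhood retract. Evaluation at a point is a fibration
$L\to|K|$ with fibre $\Omega|K|$, so $L$ is $3$-connected.

Over $L_\eps$, a spinor structure is determined by $M_\eps$. Two complex
Clifford algebras are graded Morita equivalent when their numbers of
generators have the same parity. There are then exactly two
equivalences, which differ by a shift, and each has automorphism group
$U(1)$. The parity of $\dim U_\eps$ is independent of $\eps$, locally
constant, and correct at the base point. So spinor structures exist
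locally, and the isomorphism classes of their germs form a double cover
of $L$. This cover is trivial. The sheet through the standard structure
is $\cG$-invariant, and every based structure lies in it.

The local based structures on $L\times\Delta^n$ that lie in this sheet
therefore form an equivariant gerbe. Its band is the sheaf $\mathcal U$
of functions to the unit circle of $\CC_\gamma$ that equal $1$ on
$*\times\Delta^n$. Let $H^p$ denote sheaf cohomology of the simplicial
space $\cG^\bullet\times L\times\Delta^n$. The obstruction to a global
equivariant object lies in $H^2(\mathcal U)$. If it vanishes, the
isomorphism classes form a torsor under $H^1(\mathcal U)$, and the
automorphism groups are $H^0(\mathcal U)$.

As in \cite[\S6]{ASe}, we use the exponential sequence
$$0\longrightarrow\mathcal J\longrightarrow\mathcal I\longrightarrow
\mathcal U\longrightarrow0 .$$
Here $\mathcal I$ consists of the continuous $\RR\partial$-valued
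functions vanishing on $*\times\Delta^n$, and $\mathcal J$ of those with
values in $2\pi\ZZ\partial$. We have $H^p(\mathcal I)=0$ for $p>0$, by
partitions of unity and averaging over $\cG$. The groups
$H^*(\mathcal J)$ are the abutment of a spectral sequence starting from
the singular cohomology groups
$H^s(\cG^r\times L,\ \cG^r\times *;\ZZ)$. These vanish for $s\leq3$,
since $L$ is $3$-connected. Hence $H^p(\mathcal J)=0$ for $p\leq3$, and
$$H^2(\mathcal U)=H^1(\mathcal U)=0,\qquad
H^0(\mathcal U)=H^0(\mathcal I).$$

So each groupoid $\cZ_n$ is non-empty and connected. Pulling back an
object of $\cZ_0$ identifies $|\cZ_\bullet|$ with the classifying space
of the simplicial group $[n]\mapsto H^0(\mathcal I)$. This group is
contractible, because functions on $L\times\partial\Delta^n$ extend over
$L\times\Delta^n$ by coning to zero.
\end{proof}

\subsection{The Witten genus}
Let $z\in\cZ_n(K)$. By \eqref{flat}, the bundles $M_\eps$ restrict to a
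single bimodule bundle $M$ over $|K|^\gamma\times\Delta^n$. This space is
compact and fixed by the rotations, so $M$ has finitely many energies.
We define the \emph{Thom cycle} $\tau(z)$ on
$(V,\Th K\wedge\Delta^n_+)$. Its fibre over $v\in U^\gamma$ is
$$M\otimes F_\gamma(U),\qquad D=\mathsf c(v)\otimes1 .$$
We write $u(M)$ for the class of $(M,\mathsf c(v))$ when $n=0$.

\begin{Thm}\label{thmC}
For every $4$-connected $B\to\BO$ there is a morphism of
ultra-commutative ring spectra
$$MB\longrightarrow\KOT .$$
It sends the Thom class of $U-V$ over $K\in\cN(BG,V)$ to the class with
components
$$u(M)\cdot[F_\gamma(U)]\cdot[F_\gamma(V)]^{-1}.$$
At the constant loop this is
\begin{equation}\label{witten}
u^{\hat A}_G(U-V)\cdot\prod_{j\geq1}\Lambda_{-q^j}(U-V),
\end{equation}
where $u_G^{\hat A}$ is the Atiyah--Bott--Shapiro class in $KO_G$. In
particular, the underlying map $\MString\to KO(\!(q)\!)$ realizes the
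Witten genus.
\end{Thm}

\begin{proof}
For $c=(V,A)$ in $\cC(X)$, let $\cB_n(c)$ be the category of triples
$$(K,z,\beta),\qquad K\in\cN(X,V),\quad z\in\cZ_n(K),\quad
\beta\colon A\to\Th K .$$
A morphism to $(K',z',\beta')$ is a map $j\colon K\to K'$ in $\cN(X,V)$
with $\Th(j)\beta=\beta'$, together with an isomorphism $z\cong j^*z'$.

We first make $\cB_n$ a functor on $\cT$. Take a morphism
$(\varphi,e,\alpha)$, with $W'$ as in \eqref{norm}. The product
$K'=f_\times u^*K$ is again finite and $4$-connected. It maps to $B(W)$
by the multiplication of $B$ and the embedding $e$. Its bundle is
$W'\oplus f_*u^*U$, so
$$\Th K'=S^{W'}\wedge f_\wedge u^*\Th K,$$
and we put $\beta'=(\mathrm{id}\wedge f_\wedge u^*\beta)\circ\alpha$.
The twisted loop space $L_\gamma K'$ is $\prod_iL_{u\gamma_i}K$. By
Lemma \ref{strings}, its Toeplitz operator is the direct sum of $J$ on
$\Gamma_\gamma W'$ and the Toeplitz operators of the strings. So its
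subset $L_\eps$ is the product of the corresponding subsets for the
strings, and $U'_\eps=W'^\gamma\oplus\bigoplus_iU_{\eps,i}$. We define
$z'$ by
$$M'_\eps=\Cl(W'^\gamma)\otimes\bigotimes_iM_{\eps,i},$$
restricted to the diagonal copy of $\Delta^n$. This is a based spinor
structure. The construction is coherently functorial, as in Lemma
\ref{functor}.

Lemma \ref{strings} also shows that $\tau(z')$ is the image of $\tau(z)$
under the structure map of $\Cyc^F$. Thus
$(K,z,\beta)\mapsto\beta^*\tau(z)$ is a natural functor
$\cB_n(c)\to\Cyc^F(V,A\wedge\Delta^n_+)$. Composing $\beta$ with
$\Th K\to MB(V)$ gives a natural functor to the set $MB^\natural(c)$. On
realizations we obtain
\begin{equation}\label{zigzag}
MB^\natural\longleftarrow|\cB_\bullet|\longrightarrow\EE^F
\xleftarrow{\ \simeq\ }\EE .
\end{equation}

We claim that the left arrow is a stable equivalence. The category
$\cB_n(c)$ is fibred over the category of pairs $(K,\beta)$, with fibres
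$\cZ_n(K)$. Commuting colimits and using Proposition \ref{contractible},
we find that $|\cB_\bullet(c)|$ is the classifying space of the category
of pairs. This is the homotopy colimit of the sets
$\on{Hom}_X(A,\Th K)$ over $\cN(X,V)$. For $V$ large, Lemma
\ref{filtered} identifies it with the discrete set
$\on{Hom}_X(A,\Th\Sing B(V))$.

The map $|\Sing B(V)|\to B(V)$ is an equivariant weak equivalence. So is
the induced map of Thom spaces, because their fixed points are mapping
cones of sphere bundles. The colimit over $\Delta^{\mathrm{op}}$ in the
definition of $Q$ turns our sets of maps into mapping spaces, and the
colimit over $m$ allows us to take $V$ large. The claim follows, and
Proposition \ref{machine} turns \eqref{zigzag} into a morphism
$MB\to\KOT$. The formula for the Thom class is read off from
\eqref{zigzag}, since the last arrow multiplies by $[F_\gamma(V)]$.

Now let $\gamma$ be constant, so that $\cG_\gamma=G\times O(2)$ and
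$|K|^\gamma=|K|$. The Borel cohomology $H^p_G(|K|,*;\ZZ/2)$ vanishes for
$p\leq2$. So $U-V$ has a unique equivariant spin structure that is
standard at the base point. It is given by a bundle $M_\RR$ of real
graded Morita equivalences between $\Cl(U)$ and $\Cl(V)$. Then
$M_\RR\otimes\CC_\gamma$, with $O(2)$ acting only on the second factor,
is a based equivariant spinor structure over $|K|$. The proof of
Proposition \ref{contractible} applies equally to the subspace
$|K|\subset L$, so this structure is isomorphic to $M$. Hence $u(M)$ is
the Atiyah--Bott--Shapiro class and has energy zero. With \eqref{fock}
this gives \eqref{witten}.

For a closed string manifold $N$ of dimension $n$, we have $U-V=n-TN$.
Its genus is therefore
$\hat A\big(N;\bigotimes_{j\geq1}\on{Sym}_{q^j}(TN-n)\big)$, which is
the Witten genus.
\end{proof}

\subsection{Spin bordism}
The connectivity hypothesis of Theorem \ref{thmC} cannot be lowered,
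since $\MSpin$ comes from a $3$-connected monoid.

\begin{Prop}\label{thmD}
For $G=(\ZZ/2)^3$ there is no map of homotopy ring $G$-spectra from
$\MSpin_G$ to $\KT$ or to $\KOT$.
\end{Prop}

\begin{proof}
It suffices to treat $\KT$. Let $V$ be the sum of the seven non-trivial
real characters of $G$. Its total Stiefel--Whitney class is
$\prod_{x\in H^1(BG;\ZZ/2)}(1+x)$, which vanishes in degrees $1$ and
$2$. So $V$ is spin and has an invertible Thom class in $\MSpin_G$. A
ring map would make $\widetilde K^7_{\mathrm{Tate},G}(S^V)$ a free module
of rank one over $K^0_{\mathrm{Tate},G}(\mathrm{pt})$.

Consider the summands belonging to some $g\neq1$, and write
$G=\langle g\rangle\times H$. By \eqref{groups}, each energy
$a\in\frac12\ZZ$ contributes $R(H)\cong\ZZ^4$ to the ring and
$\widetilde K^7_H(S^{V^g})$ to the module. Here $V^g$ is the sum of the
three non-trivial characters of $H$. It embeds $H$ in $SO(3)$, with
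preimage the quaternion group $Q_8\subset\mathrm{Spin}(3)$. By the
twisted Thom isomorphism \cite{Kar}, $\widetilde K^7_H(S^{V^g})$ is the
Grothendieck group of those representations of $Q_8$ on which the centre
acts by $-1$. This group is $\ZZ$. The two summands thus have ranks $8$
and $2$ over $\ZZ(\!(q)\!)$, a contradiction.
\end{proof}

Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} and Proposition
\ref{thmD} together prove Theorem \ref{main}.

\appendix
\section{Cohomology theories with norms}

\begin{proof}[Proof of Proposition \ref{machine}]
Let $\cD(X)$ be the $\infty$-categorical localization of $\cC(X)$ at the
maps listed in (E1). Spans and smash products preserve these maps.

\emph{Step 1.} Fix $X$. Let $E$ and $E_1$ be presheaves on $\cC(X)$, and
suppose that $E$ satisfies (E1). Then $E\to QE$ is an equivalence. The
composite
$$\Map(E_1,E)\longrightarrow\Map(QE_1,QE)\longrightarrow\Map(E_1,QE)
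\simeq\Map(E_1,E)$$
is the identity, naturally in $E_1$. So a stable equivalence
$E_1\to E_2$ induces on $\Map(-,E)$ a retract of an equivalence, hence an
equivalence. In other words, left Kan extension to $\cD(X)$ inverts
stable equivalences.

\emph{Step 2.} For an orthogonal $X$-spectrum $R$, we have
$$QR^\natural(V,A)=\colim_m\on{map}_X\big(S^{m\rho}\wedge A,\
R(V\oplus m\rho)\big).$$
Since $A$ is finite, this is the usual formula for
$\Map(\Sigma^{-V}A,R)$. This proves (c).

The presheaf on $\cC(X)$ represented by $(0,A)$ is
$(\Sigma^\infty A)^\natural$. By Step 1, the functor $\cD(X)\to\Sp(X)$ is
therefore an equivalence on spaces of maps into $(0,A)$. In $\cD(X)$,
the object $(0,S^V)$ is invertible with inverse $(V,S^0)$, and smashing
with it takes $(V,A)$ to $(0,A)$. So $\cD(X)\to\Sp(X)$ is fully faithful.

After a stabilization, any diagram $c_1\leftarrow c_0\to c_2$ in
$\cD(X)$ is represented by maps of finite complexes with a common $V$.
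Hence $\cD(X)$ is closed under finite colimits in $\Sp(X)$, and a
presheaf on it satisfies (E2) exactly if it takes finite colimits to
limits. The objects of $\cD(X)$ are compact and generate, so
$\on{Ind}\cD(X)\simeq\Sp(X)$. This equivalence is natural in spans,
because restrictions and norms preserve filtered colimits.

\emph{Step 3.} The category $\cT$ is the cocartesian fibration over
$\mathfrak S$ classified by $\cC^{\mathrm{op}}$. Its localization $\cT'$
at the maps of (E1) is the one classified by $\cD^{\mathrm{op}}$
\cite[Proposition 2.1.4]{Hi}. The functor $\cT\to\cT'$ preserves
cocartesian edges, so left Kan extension along it is computed fibrewise.
Step 1 now gives (b).

Functors from $\cT'$ to spaces are the same as sections of the fibration
whose fibre over $X$ is the category of presheaves on $\cD(X)$, with
spans acting by left Kan extension \cite[\S7]{GHN}. By Step 2, the
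functors satisfying (E2) are the sections of $\on{Ind}\cD\simeq\Sp$.
Finally, for a covering $f$, the map in (E3) is obtained by applying
$\Map(\Sigma^{-f^*V}A,-)$ to $f^*R_Y\to R_Z$. These test objects
generate $\Sp(Z)$, so (E3) says that $f^*R_Y\to R_Z$ is an equivalence.
This proves (a).
\end{proof}

\end{document}
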